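# The Ekman pumping transition in optimal bounds on the heat transport of rotating convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the best bound on the Nusselt number of rapidly rotating convection between no-slip plates that follows from the momentum balance, the heat budgets and the maximum principle. We work with the unreduced Boussinesq equations at infinite Prandtl number. Every solution satisfies $Nu\lesssim Ra^3E^4$ from onset up to $Ra\sim E^{-7/5}$, where $E$ is the Ekman number. At that Rayleigh number Ekman pumping makes the optimal bound jump by a factor $E^{-1/5}$. It then grows like $Ra\,E\log(Ra\,E^{7/5})$ until it reaches $(Ra\log Ra)^{1/3}$, which it never exceeds at any rotation rate. Stress-free plates have no such transition. The upper bounds extend to large finite Prandtl numbers. The matching lower bounds concern the variational problem, and we do not prove that solutions attain them.

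## I. Introduction

Rotation affects convective heat transport in two opposing ways. It inhibits vertical motion in the bulk, and near rigid plates it creates Ekman layers that pump fluid through the thermal boundary layers [1]. The outcome is measured by the Nusselt number $Nu$, which depends on the Rayleigh, Ekman and Prandtl numbers

$$Ra=\frac{g\alpha(\Delta T)H^3}{\nu\kappa},\qquad E=\frac{\nu}{2\Omega H^2},\qquad Pr=\frac{\nu}{\kappa}.$$

Here $H$ is the depth, $\Delta T$ the temperature drop, $\Omega$ the rotation rate, $g$ gravity, $\alpha$ the expansion coefficient, and $\nu,\kappa$ the diffusivities. Marginal stability of the boundary layers predicts $Nu\sim Ra^3E^4$ [2], while a diffusivity-free bulk predicts $Nu\sim Ra^{3/2}E^2$ [3]. Experiments with rigid plates show exponents even larger than three [4], which has been attributed to Ekman pumping [5,6].

Rigorous results have not settled whether pumping is compatible with the cubic law. Grooms and Whitehead [7] proved $Nu\lesssim Ra^3E^4$ for an asymptotically reduced model with stress-free plates. Pachev, Whitehead, Fantuzzi and Grooms [8] included pumping and obtained $Nu\lesssim Ra^2E^2$, leaving the optimal scaling of their method open. For the unreduced no-slip equations, the best published bound in the rapidly rotating convective range is the rotation-independent $Nu\lesssim Ra^{2/5}$ [9].

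We solve the bounding problem for the unreduced equations. Let $\mathcal N(Ra,E)$ be the largest heat flux allowed by the constraints listed in Section II. Every solution, with any horizontal periods, has $Nu\le\mathcal N$. Throughout, $c$ and $C$ are positive absolute constants, and $\asymp$ means equality up to such constants.

**Theorem.** *Let $E$ be sufficiently small and $E^{-4/3}\le Ra\le E^{-3/2}/\log(1/E)$. Then*

$$\mathcal N\asymp Ra^3E^4\qquad\text{if } Ra\le cE^{-7/5},\tag{1}$$

$$\mathcal N\asymp Ra\,E\,\log(Ra\,E^{7/5})\qquad\text{if } Ra\ge CE^{-7/5}.\tag{2}$$

*Moreover, for all $Ra\ge2$ and $0<E\le\infty$,*

$$\mathcal N\le C(Ra\log Ra)^{1/3},\tag{3}$$

*and this order is attained at $Ra=E^{-3/2}/\log(1/E)$.*

Thus $\mathcal N$ rises from order $E^{-1/5}$ to order $E^{-2/5}$ while $Ra$ changes by a bounded factor.

Section II formulates the problem and Section III draws consequences from the heat budgets. Section IV separates the velocity into geostrophic and pumped parts. Section V proves the upper bounds, Section VI proves their optimality, and Section VII discusses the result.

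## II. The model

The velocity $\mathbf u$, with vertical component $w$, and the temperature $T$ satisfy

$$-\Delta\mathbf u+E^{-1}\hat{\mathbf z}\times\mathbf u+\nabla p=Ra\,T\hat{\mathbf z},\qquad\nabla\cdot\mathbf u=0,\tag{4}$$

and $\partial_tT+\mathbf u\cdot\nabla T=\Delta T$ in a horizontally periodic layer $0<z<1$. On the plates $\mathbf u=0$, with $T=1$ at $z=0$ and $T=0$ at $z=1$. We assume $0\le T\le1$ initially, hence for all time. An overbar denotes the horizontal mean, and $\theta=T-\overline T$.

The Nusselt number is the limit superior of the space-time averages of $wT-\partial_zT$. We write $\langle\cdot\rangle$ for the space-time average, taken as a generalized limit along a sequence of times realizing this limit superior. Testing the heat equation with functions of $z$, and with $T-1+z$, shows that $N=Nu$ satisfies

$$\langle\eta\,(wT-\partial_zT)\rangle=N\int_0^1\eta\,dz\quad\text{for all Lipschitz }\eta(z),\tag{5}$$

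$$\langle|\nabla T|^2\rangle\le N.\tag{6}$$

Call $(\mathbf u,T,N)$ *admissible* if it satisfies (4)–(6), the boundary conditions and $0\le T\le1$. We define $\mathcal N$ as the supremum of $N$ over all admissible fields and all horizontal periods. This is Howard's variational problem [10], supplemented by the exact momentum equation and the maximum principle. The background method, and quadratic auxiliary functionals of the type used in [8], rely only on (4)–(6). They cannot give a bound below $\mathcal N$.

Put

$$\ell=\min(1,E^{1/2}),\qquad R=Ra\,E^{4/3},\qquad \rho=Ra\,E^{7/5},\qquad r=Ra\,E^{3/2}.$$

For $E\le1$ we have

$$R^3r^2=\rho^5,\qquad R^3\ell=r^3,\qquad R^3=r^2Ra\,E.\tag{7}$$

For functions of $z$, $\|\cdot\|$ is the $L^2(0,1)$ norm, and

$$\chi_a=\frac1{z+a}+\frac1{1-z+a},\qquad [f]_1=\int_0^1\chi_0|f|,\qquad [f]_2^2=\int_0^1\chi_0f^2 .$$

## III. Bounding the Nusselt number

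Fix an admissible field with $Ra\ge2$, and let $L=\log Ra$. Equations (4) and (5) give $\langle|\nabla\mathbf u|^2\rangle=Ra(N-1)$, so $1\le N\le1+Ra$.

Take $\eta_\delta=\frac2\delta(1-z/\delta)_+$ in (5), with $\delta\le\frac12$. An integration by parts gives

$$N\le\frac2\delta+\langle\eta_\delta w\theta\rangle.\tag{8}$$

For $a>0$, integrating by parts and using $0\le\overline T\le1$ gives $\int\chi_a\overline T{}'\le0$. Hence

$$\langle\chi_aw\theta\rangle\le2N\log(1+1/a).\tag{9}$$

By Hardy's inequality and $|\theta|\le1$, we have $|\langle(\chi_0-\chi_a)w\theta\rangle|\le C(a\,Ra\,N)^{1/2}$. Choosing $a=1/Ra$ yields

$$\langle\chi_0w\theta\rangle\le CNL.\tag{10}$$

Expand in a real orthonormal basis of horizontal Fourier modes with zero mean. We label the modes by their wavenumbers $k$, counted with multiplicity. Then $\langle\sum_kk^2\|\theta_k\|^2\rangle\le N$ by (6).

Let $Y=\int\chi_0(\overline{\theta^2})^{1/2}dz$. Minkowski's inequality and $|\theta|\le1$ give $\sum_k([\theta_k]_1^2+[\theta_k]_2^2)\le Y^2+Y$. Within distance $1/Ra$ of the plates we bound $\theta$ by its gradient, and elsewhere by $1$. This gives $Y\le CL+C\big(Ra^{-1}\int\overline{\theta_z^2}\big)^{1/2}$, and therefore

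$$\Big\langle\sum_k\big([\theta_k]_1^2+[\theta_k]_2^2\big)\Big\rangle\le CL^2.\tag{11}$$

## IV. Understanding the velocity field

Fix a mode and write $f=Ra\,\theta_k$, $\mathcal L=k^2-\partial_z^2$ and $\hat k=\max(1,k)$. By (4), the vertical velocity and vertical vorticity satisfy

$$\mathcal L^2w-E^{-1}\zeta'=k^2f,\qquad\mathcal L\zeta=E^{-1}w',\qquad w=w'=\zeta=0\ \text{ at }z=0,1.\tag{12}$$

Testing with $(w,\zeta)$ shows that the solution is unique and that $\|w\|\le k^{-2}\|f\|$.

### A. The Dirichlet problem

Let $g=G_\mu f$ solve $\mu^2g-g''=f$ with $g(0)=g(1)=0$.

**Lemma 1.** *For $\mu>0$ and $0\le a\le\frac12$,*

$$\|g\|\le\mu^{-2}\|f\|,\qquad[g]_2\le\mu^{-2}[f]_2,\tag{13}$$

$$|g(z)|\le Cz\min\big(\mu^{-1}[f]_2,\ \|f\|,\ \mu^{-1/2}\|f\|\big),\tag{14}$$

$$|g(z)|\le C\big(z|g'(0)|+z^2[f]_2\big),\tag{15}$$

$$\int\chi_afg\ge0,\qquad g'(0)^2+g'(1)^2\le C\int\chi_afg+Ca\|f\|^2.\tag{16}$$

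*Estimates (13) and (14) hold up to constants, with $|\mu|$ in place of $\mu$, when $|\arg\mu|\le\pi/3$.*

*Proof.* The Green's function satisfies $0\le G_\mu(z,s)\le\min(z,s,1/\mu)e^{-\mu|z-s|}$. Thus $\int G_\mu^2\,s\,ds\le Cz^2/\mu^2$, and (14) follows by Cauchy–Schwarz. For $\mu z\ge1$, (15) follows from (14). For $\mu z\le1$ it follows from

$$g(z)=g'(0)\frac{\sinh\mu z}{\mu}-\int_0^z\frac{\sinh\mu(z-s)}{\mu}f(s)\,ds.\tag{17}$$

With $y=g/(z+a)$, integration by parts gives

$$\int\frac{fg}{z+a}=\mu^2\int\frac{g^2}{z+a}+\int(z+a)y'^2+\tfrac12y(0)^2 .$$

Together with its reflection about $z=\frac12$, this proves positivity and the second part of (13). The first part is the energy estimate.

For $a=0$ we have $y(0)=g'(0)$, which proves (16). If $\mu a\ge1$, then (14) gives $g'(0)^2\le Ca\|f\|^2$. If $0<\mu a<1$, then (17) gives $|g'(0)|\le2|y(a)|+Ca^{1/2}\|f\|$, and $y(a)^2\le\int(z+a)y'^2$ because $y(0)=0$.

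Finally, for complex $\mu$ in the stated sector, the explicit formula for the Green's function gives $|G_\mu|\le CG_{\operatorname{Re}\mu}$. ∎

### B. Analysis for large scales: $\ell\hat k\le\kappa$

From now on $\kappa$ denotes a small absolute constant. Let $\sigma_0,\sigma_\pm$ be the roots of $q(\sigma)=\sigma^3+E^{-2}(\sigma-k^2)$, with $\sigma_0$ real. Define

$$\mu_j^2=k^2-\sigma_j=E^2\sigma_j^3,\qquad c_j=\sigma_j/q'(\sigma_j).$$

Partial fractions give $\sum c_j/\sigma_j=\sum c_j=0$ and $\sum c_j\sigma_j=1$. Up to factors that tend to $1$ uniformly as $\kappa\to0$,

$$\mu_0\simeq k^3\ell^2,\qquad c_0\simeq k^2\ell^4,\qquad\mu_\pm\simeq e^{\mp i\pi/4}\ell^{-1},\qquad c_\pm\simeq\mp\tfrac i2\ell^2 .$$

Suppose that $\mu_j^2v_j-v_j''=f$, so that $\mathcal Lv_j=\sigma_jv_j+f$. The three sum rules show that

$$w=k^2\sum c_jv_j,\qquad\zeta=E^{-1}k^2\sum(c_j/\sigma_j)v_j'$$

solve the differential equations in (12). The boundary conditions hold if, on each plate, $v_j'$ is independent of $j$ and $\sum c_jv_j=0$.

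By linearity we may take $f$ even or odd about $z=\frac12$. Let $e_j$ solve $e_j''=\mu_j^2e_j$ with the same parity and $e_j(0)=1$. Then $m_j=-e_j'(0)$ equals $\mu_j\tanh(\mu_j/2)$ or $\mu_j\coth(\mu_j/2)$. In particular $m_0>0$ and $m_+\simeq\mu_+$.

Write $v_j=g_j+\alpha_je_j$, where $g_j=G_{\mu_j}f$, and let $F_j=g_j'(0)$. The boundary conditions become

$$\alpha_\pm=\frac{F_\pm-F_0+m_0\alpha_0}{m_\pm},\qquad(c_0+\gamma m_0)\alpha_0=\gamma F_0-2\operatorname{Re}\frac{c_+F_+}{m_+},\tag{18}$$

where $\gamma=2\operatorname{Re}(c_+/m_+)\simeq\ell^3/\sqrt2$ is positive. The second relation is an exact form of the Ekman pumping condition of [6,8]. It bounds $c_0|\alpha_0|$ and $\ell^3m_0|\alpha_0|$ by $C\ell^3(|F_0|+|F_+|)$. The first relation then gives the same bound for $|c_\pm\alpha_\pm|$.

We have obtained a decomposition into geostrophic, pumped and fast parts,

$$w=w^G+w^P+w^F,\qquad w^G=k^2c_0g_0,\quad w^P=k^2\sum c_j\alpha_je_j,\quad w^F=2k^2\operatorname{Re}(c_+g_+).$$

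For general $f$, define

$$b=k^2\ell^2\big(|g_0'(0)|+|g_0'(1)|\big),\qquad\beta=k^2\ell^2\big(|g_+'(0)|+|g_+'(1)|\big).$$

The quantity $b$ measures the geostrophic vorticity at the plates. Since $|e_j|\le C$ and $|\mu_j|\le C/\ell$, adding the even and odd parts gives

$$|w^P|+\ell^2|(w^P)''|\le C\ell(b+\beta).\tag{19}$$

Lemma 1 gives

$$b\le Ck^2\ell^2\min(1,\mu_0^{-1/2})\|f\|,\qquad\beta\le Ck^2\ell^2\min\big(\ell[f]_2,\ \ell^{1/2}\|f\|\big),\tag{20}$$

$$\|w^F\|\le Ck^2\ell^4\|f\|,\qquad[w^F]_2\le C\ell^2[f]_2,\qquad|w^F(z)|\le C\ell z[f]_2.\tag{21}$$

### C. Analysis for small scales: $\ell\hat k>\kappa$

For these modes we set $b=0$. If $\ell\le\kappa$, then $k>\kappa/\ell$, so $w$ itself obeys the first estimate in (21).

**Lemma 2.** *If $\ell\hat k>\kappa$, then $|w(z)|\le Cz^2[f]_2$ and $[w]_2\le C\ell^2[f]_2$.*

*Proof.* Here $E^{-1}\le C\hat k^2$. Let $\omega=(z+n/\hat k)^{-1}$ with $n\ge1$, and test (12) with $(\omega w,\omega\zeta)$:

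$$\int\omega\big(w''^2+2k^2w'^2+k^4w^2+\zeta'^2+k^2\zeta^2\big)=k^2\!\int\omega fw-\int\Big[2\omega'w'w''+\omega''ww''+2k^2\omega'ww'+\omega'\zeta\zeta'+\frac{\omega'\zeta w}{E}\Big].$$

Let $Q=\int\omega(w''^2+\hat k^2w'^2+\hat k^4w^2+\zeta'^2+\hat k^2\zeta^2)$. The left side is at least $cQ$. For $k\le1$ this uses Poincaré's inequality, since $\omega$ then varies by at most a factor $2$. The last integral is at most $CQ/n$ in modulus. Fixing $n$ large gives $Q\le C[f]_2^2$.

On $I=(0,1/\hat k)$ we have $\omega\asymp\hat k$. Hence $w''$, $\hat k^2w$, $\zeta'$ and $f$ have $L^2(I)$ norms at most $C\hat k^{-1/2}[f]_2$. By (12), $\|w''''\|_{L^2(I)}\le C\hat k^{3/2}[f]_2$. Interpolation gives $|w''|\le C[f]_2$ on $I$, and thus $|w|\le Cz^2[f]_2$ there.

For $z\ge1/\hat k$, Sobolev's inequality on $(z-1/\hat k,z)$ gives $w(z)^2\le Cz\hat k^{-3}Q\le Cz^4[f]_2^2$.

The bound on $I$ and the bound on $Q$ give $\int w^2/z\le C\hat k^{-4}[f]_2^2$. The top plate is treated by reflection, and $1/\hat k\le C\ell$. ∎

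## V. Proof of the upper bounds

### A. The cubic law

Let $\ell\le\kappa$ and $R\ge1$. Estimates (13) and (14), with $\mu_0\asymp k^3\ell^2$, give

$$\|w^G\|_{L^2(0,\delta)}\le Ck^4\ell^4\min\big(\delta^{3/2}\mu_0^{-1/2},\mu_0^{-2}\big)\|f\|\le Ck^2\ell^{8/3}\delta^{4/3}\|f\|.$$

The last step takes the geometric mean with weights $8/9$ and $1/9$. Insert this and (19)–(21) into (8), and use (6):

$$N\le\frac2\delta+C\big(R\delta^{1/3}+Ra\,\ell^4\delta^{-1}+Ra\,\ell^{7/2}\delta^{-1/2}\big)N+C\Big\langle\sum_kP_k\Big\rangle,\qquad P_k=\frac{\ell b_k}{\delta}\int_0^\delta|\theta_k|.$$

Take $\delta=\epsilon R^{-3}$. By (7), the expression in parentheses equals $\epsilon^{1/3}+r^4/\epsilon+r^{5/2}/\epsilon^{1/2}$. Fixing $\epsilon$ small, we obtain for $r\le c$

$$N\le CR^3+C\Big\langle\sum_kP_k\Big\rangle.\tag{22}$$

By (20) and (7),

$$P_k\le C\rho^{5/2}\min(1,\mu_0^{-1/2})\,k^2\|\theta_k\|^2.\tag{23}$$

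When $\rho\le c$, the last term of (22) can therefore be absorbed. This proves the upper bound in (1).

For stress-free plates the solution of the mode equations is exactly $w^G+w^F$, so $P_k$ is absent. In that case $N\le CR^3$ on the whole range $E^{-4/3}\le Ra\le cE^{-3/2}$.

### B. An estimate for all rotation rates

Now let $E$ be arbitrary. By (16) with $a=0$, large-scale modes satisfy $cb^2\le\int\chi_0fw^G$. By (19)–(21),

$$\Big|\int\chi_0f\,(w^P+w^F)\Big|\le C\ell\big(b+\ell[f]_2\big)[f]_1+C\ell^2[f]_2^2 .$$

Young's inequality then gives

$$cb^2\le\int\chi_0fw+C\ell^2\big([f]_1^2+[f]_2^2\big).$$

By Lemma 2 the same inequality holds for small-scale modes. Summing over all modes and using (10) and (11),

$$\Big\langle\sum_kb_k^2\Big\rangle\le C\big(Ra\,NL+\ell^2Ra^2L^2\big).\tag{24}$$

We claim that every mode satisfies

$$|w(z)|\le C\Big(\frac{z^2}{z+\ell}\,b+z^2[f]_2\Big).\tag{25}$$

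For small scales this is Lemma 2. For large scales and $z\ge\ell$ it follows from (15) and (19)–(21). For $z\le\ell$ we use $w''=k^2\sum c_j\mu_j^2g_j+(w^P)''$. Since $|c_j|\le C\ell^2$ and $|\mu_j|\le C/\ell$, estimates (14), (19) and (20) give $|w''|\le C(b/\ell+[f]_2)$. Integrating twice from the plate proves (25).

Insert (25), (24) and (11) into (8), using $\overline{\theta^2}\le1$. The Ekman length drops out:

$$N\le\frac2\delta+C\delta\,(Ra\,LN)^{1/2}+C\delta^2Ra\,L .$$

Choosing $\delta=\frac12(Ra\,L)^{-1/3}$ proves (3).

### C. The bound beyond the transition

Assume the hypotheses of (2), and return to $\delta=\epsilon R^{-3}$. The maximum principle gives $\sum_k(\delta^{-1}\int_0^\delta|\theta_k|)^2\le1$. Hence, for any set $S$ of modes,

$$\sum_{S}P_k\le\ell\Big(\sum_Sb_k^2\Big)^{1/2}.\tag{26}$$

With (22), (24) and (7) this yields $N\le C\,Ra\,E\,L$. If $\rho\ge E^{-1/100}$, then $L\le C\log\rho$ and we are done.

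Suppose instead that $2\le\rho\le E^{-1/100}$. Put $M_k=Ra\,\ell^4k^2$. We first show that

$$\Big\langle\sum_{M_k\le M}b_k^2\Big\rangle\le C\,Ra\,N\log M\qquad\text{for }2\le M\le R^2.\tag{27}$$

Take $a=1/M$ in (16). Then $\int\chi_afw^G\ge0$ for every large-scale mode, and

$$b_k^2\le C\int\chi_afw^G+C\,Ra\,\frac{M_k}{M}\,k^2\|\theta_k\|^2 .$$

By (19)–(21), the contribution to $\int\chi_afw$ of $w^P+w^F$, or of a small-scale mode, is at most

$$C\,Ra\,\big(rM^{1/2}+r\ell M\big)\,k^2\|\theta_k\|^2$$

in modulus. The factor in parentheses is bounded, because $\ell\le r$ and $r^2M\le\rho^5/R\le1$. Summing and using (9) proves (27).

Let $M_0=K\rho^6$ with $K$ a large constant, so that $M_0\le R^2$ for small $E$. We split the sum in (22) into three ranges.

* For $M_k\le M_0$, estimates (26) and (27) give a contribution at most $C(Ra\,E\,N\log M_0)^{1/2}$.
* On a dyadic block $M/2<M_k\le M$ with $M_0<M\le R^2$, we use
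$$\delta^{-1}\int_0^\delta|\theta_k|\le C\,(Ra\,\ell^4/\delta M)^{1/2}\,k\|\theta_k\| .$$
By (27), the block contributes at most $C(\rho^5\log M/M)^{1/2}N$. The sum over blocks is an arbitrarily small multiple of $N$ if $K$ is large.
* For $M_k\ge R^2/2$ we have $\mu_0\asymp(M_k/R)^{3/2}\ge cR^{3/2}$. By (23), these modes contribute at most $C\rho^{5/2}R^{-3/4}N\le CE^{1/40}N$.

Absorbing the last two contributions gives $N\le CR^3+C\,Ra\,E\log\rho$. Since $R^3\le Ra\,E$, this is the upper bound in (2).

### D. Large finite Prandtl numbers

The upper bounds also hold for $Nu$ of every Leray–Hopf solution with $0\le T\le1$, provided $Pr\ge K_*Ra$. The constant $K_*$ depends only on the horizontal periods. In this subsection norms are normalized $L^2$ norms over the layer, and constants may depend on the periods.

Such solutions satisfy (5), (6) and $\langle|\nabla\mathbf u|^2\rangle\le Ra(N-1)$, so Section III applies. Let $\mathsf S$ be the solution operator of (4) for a general force, and let $\tilde w$ be the vertical component of $\mathsf S(Ra\,\theta\hat{\mathbf z})$. It suffices to show that

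$$|\langle\eta\,\theta\,(w-\tilde w)\rangle|\le C\,Ra\,N/Pr\qquad\text{whenever }|\eta|\le2\chi_0,\ |\eta'|\le2\chi_0^2.\tag{28}$$

For large $K_*$, inequalities (8)–(10) then hold for $\tilde w$ with larger constants, and Sections V A–C apply to $\tilde w$.

Let $\mathbf v=\mathsf S^*(\eta\theta\hat{\mathbf z})$. The Coriolis term is skew, so Hardy's inequality gives $\|\nabla\mathbf v\|\le C$ uniformly in $E$.

Testing the equation for $\mathbf U=\mathsf S\mathbf g$ with $-\Delta_h\mathbf U$ gives $\|\nabla\nabla_h\mathbf U\|\le\|\mathbf g\|$. By incompressibility, the vertical component $W$ of $\mathbf U$ lies in $H_0^2$, with $\|\nabla^2W\|\le C\|\mathbf g\|$. Hardy's inequality then gives $\|\nabla(\eta W)\|\le C\|\mathbf g\|$.

The heat equation gives $\int\partial_t\mathbf v\cdot\mathbf g=\int(\mathbf uT-\nabla T)\cdot\nabla(\eta W)$, and hence $\|\partial_t\mathbf v\|\le C(\|\mathbf u\|+\|\nabla T\|)$. We may therefore test the momentum equation with $\mathbf v$:

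$$\langle\eta\theta(w-\tilde w)\rangle=Pr^{-1}\langle\mathbf u\cdot\partial_t\mathbf v+\mathbf u\otimes\mathbf u:\nabla\mathbf v\rangle .$$

The time-boundary term vanishes because $\|\mathbf u(t)\|^2=O(t)$. The embedding $H^1\subset L^4$ now gives (28).

## VI. Optimality of the bounds

We construct steady admissible fields by assigning to each mode a prescribed share of the heat flux. All fluctuation profiles are even about $z=\frac12$ and are described on $[0,\frac12]$.

### A. One mode with prescribed flux

Put $d=1/(k^2\ell)$ and $A=Ra\,k^4\ell^4$.

**Lemma 3.** *There are absolute constants $\kappa_1,D>0$ with the following property. Suppose that $\ell\hat k\le\kappa_1$, $d\le h\le\frac12$ and $\mu_0h\le1$. Let $0\le\varphi\le1$ be Lipschitz and supported in $[D\ell,h]$, with $\int_0^h\varphi\ge h/4$. Set*

$$\Lambda(s)=\int_s^h\frac{\varphi(z)}{d+z}\,dz,\qquad\Lambda=\Lambda(0).$$

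*For each $N>0$ there is a Lipschitz $\theta\ge0$, with the same support as $\varphi$, such that the solution of (12) with $f=Ra\,\theta$ satisfies $w\theta=2N\varphi$. Moreover, for $D\ell\le z\le h$ and $0\le s\le z$,*

$$w(z)\ge c\,(AN/\Lambda)^{1/2}(d+s)\Lambda(s),\qquad|w'(z)|\le C(k+1/z)\,w(z).\tag{29}$$

*Proof.* Let $\mathcal K$ be the convex set of continuous $f$ that vanish outside the support of $\varphi$ and satisfy $0\le f\le K_0/d$ and $\int_0^{1/2}f=1$. The constant $K_0\ge4$ is fixed below.

The Green's function for even data is $\mu_0^{-1}\sinh(\mu_0\min(z,s))\,e_0(\max(z,s))$, and $e_0\asymp1$ on $[0,h]$. For $f\in\mathcal K$ we therefore have $F_0\asymp1$ and $g_0(z)\asymp\int\min(z,s)f(s)\,ds$ on $[0,h]$.

Next, $|F_+|+|g_+'|+|g_+|/\ell\le C\ell\sup f\le CK_0k^2\ell^2$, and $\gamma m_0\le Cc_0$. If $\kappa_1$ is small in terms of $K_0$, then (18) gives $c_0\alpha_0\asymp\ell^3$. Thus $k^2c_0\alpha_0e_0\asymp k^2\ell^3=k^4\ell^4d$.

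The remaining terms of $w$ are at most $Ck^2\ell^3(e^{-cz/\ell}+K_0k^2\ell^2)$. Taking $D$ large and $\kappa_1$ small, we obtain on $[D\ell,h]$

$$w(z)\asymp k^4\ell^4\int(d+\min(z,s))f(s)\,ds,\qquad|w'(z)|\le CK_0k^4\ell^4(1+d/z).\tag{30}$$

The constants in the first relation do not depend on $K_0$.

Consider the map $f\mapsto(\varphi/w)\big/\int_0^{1/2}(\varphi/w)$. By (30), and because $\Lambda\ge\frac18$, its values are bounded by $C/d$. Fix $K_0$ larger than this $C$. The map is then a compact continuous self-map of $\mathcal K$, and Schauder's theorem gives a fixed point. A suitable multiple $\theta$ of it satisfies $w\theta=2N\varphi$.

Let $J(s)=\int_s^h\theta$ and $I=J(0)$. By (30),

$$cA(d+s)J(s)\le w(z)\le CAI(d+z)\qquad(s\le z).$$

The upper bound gives $J(s)\ge cN\Lambda(s)/(AI)$. The lower bound gives $-(J^2)'\le CN\varphi/(A(d+z))$, so $AI^2\le CN\Lambda$. Substituting these into the lower bound proves the first part of (29). The second part follows from (30), since $w\ge cAId$ and $1/d\le k$. ∎

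### B. Superposition of modes

Let $\psi(t)=\min(1,(t-1)_+)$. For $\delta\le\frac14$, put

$$\varphi=\psi(z/\delta),\qquad N=\frac1{3\delta},\qquad\overline T{}'=-N(1-\varphi),\qquad\overline T(0)=1 .$$

Then $\overline T(1)=0$ and $\int_0^1\overline T{}'^2=\frac89N$. Also $\frac13\le\overline T\le\frac23$ on $[\delta,1-\delta]$.

Suppose that $\varphi=\sum\varphi_j$, where the supports have bounded overlap and $|\varphi_j'|\le C/z$. Apply Lemma 3 to each $\varphi_j$ with distinct rational wavenumbers $k_j$. Let

$$T=\overline T+\sum_j\theta_j(z)\cos k_jx,$$

and define $\mathbf u$ by (4). These fields are periodic and $\overline{wT}=N\varphi$, so (5) holds exactly. Define

$$\Theta=\max_j\sup_{\operatorname{supp}\varphi_j}\frac N{w_j},\qquad X=\sum_jk_j^2\int_{\operatorname{supp}\varphi_j}\frac{N^2}{w_j^2}.$$

By (29), the temperature fluctuations are at most $C\Theta$, and their dissipation is at most $CX+C\Theta^2/\delta$. The fields are therefore admissible provided

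$$\Theta\le c,\qquad X\le cN.\tag{31}$$

For dyadic $h\le\frac14$ let $\varphi_h=\psi(4z/h)-\psi(2z/h)$, and let $\varphi_{1/2}=\psi(8z)$. Each is supported in $[h/4,h]$. Assign to $\varphi_h$ a wavenumber with $\frac12\le\mu_0h\le1$. Then $k\asymp(\ell^2h)^{-1/3}$ and $k\ell\asymp d/h\asymp(\ell/h)^{1/3}$, so Lemma 3 applies whenever $h/\ell$ is large.

Here $\Lambda\asymp1$, and (29) with $s=h/4$ gives $w\ge c(AN)^{1/2}h$ on the support. If $N\ell\le1$, it follows that on the support

$$k^2\int\frac{N^2}{w^2}\le\frac{CN}{Rh^{1/3}},\qquad\frac{N^2}{w^2}\le\frac C{Rh^{1/3}}.\tag{32}$$

Let $K$ be a large constant, and let $z_0\asymp(K/R)^3$ be dyadic. For $r\le1$, (7) gives $z_0/\ell\ge cK^3$. By (32), all modes with $h\ge z_0$ together contribute at most $CN/K$ to $X$ and at most $C/K$ to $\Theta^2$.

### C. The final bounds

**Lower bound in (1).** If $R$ is large enough that $z_0\le\frac14$, take $\delta=z_0/4$ and $\varphi=\sum_{z_0\le h\le1/2}\varphi_h$. Then (31) holds for large $K$, and $N\asymp R^3$. For bounded $R$, the conduction state with $N=1$ suffices.

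**Lower bound in (2).** Assume $\rho\ge K^2$ and $r\le1/\log(1/E)$. Choose $\delta$ so that

$$N=K^{-1}Ra\,E\log\rho .$$

Then $\delta/\ell\ge K/3$, and $z_0/\delta\ge cK^2\log\rho/r^2$ is large.

Let $z_1\asymp1/\rho$ be dyadic, so that $z_0\le z_1\le\frac1{16}$. We use the modes $\varphi_h$ for $z_0\le h\le z_1$. The remaining flux,

$$\varphi_*=\big[\psi(z/\delta)-\psi(4z/z_0)\big]+\psi(2z/z_1),$$

is supported in $[\delta,z_0/2]\cup[z_1/2,\frac12]$. We give all of it to one wide mode, with $h=\frac12$ and

$$k^2\asymp KE^{-3/5}.$$

For this mode $A\asymp K\rho k^2$, $d\asymp r/(K\rho)\le z_1$ and $\mu_0\asymp(KE^{1/15})^{3/2}$. Lemma 3 therefore applies for small $E$.

We have $z_0/d\asymp K^4r/\rho^4\le1$. Hence $\Lambda\asymp\log\rho$, and $\Lambda(s)\ge c\log\rho$ for $s\le z_1^{1/2}$. By (29),

$$w(z)\ge c\,(AN\log\rho)^{1/2}\big(d+\min(z,z_1^{1/2})\big).$$

Using $Ad^2=Ra\,E$ and (7), we obtain on the support of $\varphi_*$

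$$\frac{N^2}{w^2}\le\frac{CN}{Ra\,E\log\rho}=\frac CK,\qquad k^2\int\frac{N^2}{w^2}\le\frac{CN}{K\rho}\Big(\frac{z_0}{d^2}+\frac1{z_1}\Big)\le CN\Big(\frac{K^4}{\rho^4}+\frac1K\Big).$$

Thus (31) holds for large $K$, which proves (2).

At $r=1/\log(1/E)$ this construction gives $N\asymp E^{-1/2}\asymp(Ra\log Ra)^{1/3}$. The proof of the Theorem is complete. ∎

## VII. Discussion and conclusions

Ekman pumping cannot change the order of the cubic bound below $Ra\sim E^{-7/5}$, and this threshold is optimal for the constraints of Section II. Above it, the no-slip optimum exceeds the stress-free bound by a factor $(Ra\,E^{3/2})^{-2}\log\rho$.

The construction shows the mechanism. With stress-free plates, convection cannot penetrate a conductive layer of thickness $R^{-3}$. With rigid plates, cells of width $E^{3/10}$, wider than those at onset, pump heat across that layer. Narrower cells then carry it into the bulk. Doing so uses a fraction of order $\rho^{-5}$ of the available thermal dissipation, so it becomes possible at $\rho\sim1$.

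Earlier bounds for the unreduced no-slip problem are $1+CRa^2E$ [11], $CRa^{2/5}$ [9] and $CRa^{4/11}(1+E^{-1})^{4/11}$ [12]. A logarithmically corrected one-third bound was known for weak rotation [13]. See [14] for a summary and [15] for stress-free plates. At fixed $R$, the best of these no-slip bounds grows like $E^{-8/15}$, and the reduced-model bound of [8] grows like $E^{-2/3}$. The bound (1) stays finite.

Several ideas used here have precedents:

* The weight $1/z$ and its Hardy-type positivity come from Doering, Otto and Reznikoff [16].
* Otto and Seis [17] combined that weight with the maximum principle. Without rotation this reduces the logarithm to a double logarithm, and a bound without logarithm is given in [18]. Section VI shows that with rotation the full logarithm is needed under our constraints.
* The extension to $Pr\gtrsim Ra$ parallels Wang's non-rotating result [19].
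* The hierarchy of wavenumbers is Busse's [20]. Rotating versions were studied formally and numerically in [21], where the cubic law appears. We do not claim that the other exponents are absent from that formal literature.
* The accumulation of a logarithm by a single mode is known from the solutions in [22].

The threshold $E^{-7/5}$ exceeds the onset scale only by $E^{-1/15}$, which is about $3$ at $E=10^{-7}$. Laboratory experiments may therefore lie close to the transition, which would be consistent with the steep exponents reported in [4]. This is only suggestive, since we have not tracked constants.

The fields of Section VI satisfy the momentum equation exactly, but they satisfy the heat equation only through (5), (6) and the maximum principle. Whether actual solutions undergo the jump at $Ra\sim E^{-7/5}$ remains open. The Theorem shows that excluding it would require information beyond these constraints.
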